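\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathrm H}
\newcommand{\tH}{\widehat{\mathrm H}}
\newcommand{\tK}{\tilde K}
\newcommand{\tL}{\tilde L}
\newcommand{\tR}{\tilde R}
\newcommand{\tS}{\tilde S}
\newcommand{\tphi}{\tilde\phi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\title{Cup Products and Grothendieck's Pairing\\ over Imperfect Residue Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

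\begin{document}
\maketitle

\begin{abstract}
Let $A_K$ be an abelian variety over a complete, strictly henselian field whose residue field, of characteristic $p$, need not be perfect. If $A_K$ acquires ordinary semistable reduction over a totally ramified Galois extension, possibly wild, we compute the kernel and cokernel of Grothendieck's pairing by a cup product with the period of $A_K$. We then determine all Galois extensions $L/K$ such that the pairing is perfect for every abelian variety which is semistable over $L$. Finally, if the residue field is imperfect, we show that every pairing of finite abelian $p$-groups occurs as Grothendieck's pairing.
\end{abstract}

\section{Introduction}

Let $K$ be the field of fractions of a discrete valuation ring $R$ whose residue field $k$ has characteristic $p>0$. To dual abelian varieties $A_K$, $A'_K$ with N\'eron models $A$, $A'$, Grothendieck attached a pairing $\phi\times\phi'\to\Q/\Z$ of the groups of components, and he conjectured it to be perfect, \cite{sga7}, IX, 1.2 and 1.3. Nothing changes if we complete the strict henselisation. So we assume throughout that \emph{$R$ is complete and $k$ is separably closed}. The characteristic of $K$ is arbitrary.

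For any $k$, the pairing is perfect on the prime-to-$p$-parts, \cite{be01}, and in the case of semistable reduction, \cite{we}. For perfect $k$ much more is known. Loerke \cite{lo} showed in equal characteristic that, for semistable reduction, the $p$-part is induced up to sign by the cup product pairing of Bester and Bertapelle, \cite{bes}, \cite{be03}. Suzuki \cite{su} removed the assumption on the reduction. He obtained the pairings of Grothendieck and Shafarevich from a single duality and proved the conjecture for all perfect $k$. The mixed characteristic case is due to B\'egueri, \cite{beg}.

The hypothesis which remains is that $k$ be perfect. Without it the conjecture is false: Bertapelle and Bosch \cite{bb} found counterexamples by Weil restriction along extensions with inseparable residue extension. For Jacobians of curves with a rational point, Bosch and Lorenzini \cite{blo} computed the pairing from a regular model; for further degenerate examples see their paper and \cite{lor}. The subject of this article is the size and the origin of this failure.

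Choose a complete extension $\tK/K$ of ramification index $1$ with residue field $\bar k$, and let $\tphi$, $\tphi'$ be the groups of components over $\tK$. The results of Loerke and Suzuki describe the perfect pairing $\tphi\times\tphi'\to\Q/\Z$, and Grothendieck's pairing over $K$ is its pull-back. The difficulty is that N\'eron models do not commute with this base change.

Suppose that $A_K$ becomes semistable over a totally ramified Galois extension $L/K$ with group $G$, and that the abelian part of the reduction is ordinary (for instance zero). Then $A_K$ has a period $q\colon Y\times Y'\to\widehat{L^\times}$, where $Y$ and $Y'$ are $\Z_p[G]$-lattices. The cup product with $q$ defines a finite subgroup $D$ of $\HH^1(G,\Hom(Y',\widehat{L^\times}))$. Let $D'$ be the same group for $A'_K$. Our main result, theorem \ref{main}, consists of the exact sequences
\begin{gather*}
0\longrightarrow\phi\longrightarrow\tphi\longrightarrow D\longrightarrow0,\\
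0\longrightarrow D'^*\longrightarrow\phi\xrightarrow{\ \mathrm{GP}\ }\phi'^*\longrightarrow D\longrightarrow 0,
\end{gather*}
where $^*$ is the Pontrjagin dual and GP is induced by Grothendieck's pairing. Thus the cup product with $q$ is the exact obstruction to perfectness. It vanishes if $k$ is perfect or if $L/K$ is tame, and it always vanishes after a suitable isogeny.

Two further theorems concern arbitrary abelian varieties. The first gives the exact range of the conjecture in terms of the field of semistable reduction. For a finite Galois extension $L/K$, the pairing is perfect for all $A_K$ which are semistable over $L$ if and only if $k$ is perfect or $L/K$ is tame (theorem \ref{range}). In particular, inseparable residue extensions are not the only source of failure. The second classifies the pairings which occur. If $k$ is imperfect, \emph{every} pairing of finite abelian groups which is perfect away from $p$ is Grothendieck's pairing of an abelian variety over $K$ (theorem \ref{universal}). For example, $\phi$ can be any finite abelian $p$-group while $\phi'=0$.

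We do not obtain a general formula for the kernels if the residue extension of $L/K$ is inseparable, or if $L/K$ is wild and the reduction is not ordinary. There we only bound their exponent (proposition \ref{bound}).

In section 2 we uniformise $A(L)$ by a tower of \'etale isogenies. This treats the periods of rigid uniformisation \cite{bl}, \cite{bx} and the parameters of Serre and Tate \cite{ka} at the same time. In section 3 we compare the N\'eron models over $K$ and $\tK$ and prove the main theorem, using Suzuki's theorem over $\tK$. The use of cohomological triviality in the study of groups of components goes back to \cite{xa}; see also \cite{bo} and \cite{su}. Section 4 contains the constructions of degenerate pairings.

\section{Periods and Cup Products}

For an abelian group $M$ we write $\widehat M=\varprojlim M/p^nM$. If $M$ is a torsion group, $M_p$ denotes its $p$-part. The linear dual of a lattice over $\Z$ or $\Z_p$ is denoted by $M^\vee$. Cohomology of schemes is flat cohomology, and $\tH$ is Tate cohomology.

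We call a homomorphism a \emph{$p$-isomorphism} if its kernel and cokernel are uniquely $p$-divisible. Equivalently, it is bijective on the kernels and on the cokernels of multiplication by $p$. An example is $M\to\widehat M$, if the $p$-power torsion of $M$ has bounded exponent. A $p$-isomorphism of modules over a finite group is bijective on the $p$-parts of Tate cohomology.

\subsection{The Canonical Tower}

Let $S$ be a complete discrete valuation ring with field of fractions $L$ and separably closed residue field of characteristic $p$. Let $A_L$ be a semistable abelian variety of dimension $g$, and let $B$, $B'$ be the N\'eron models of $A_L$, $A'_L$. We use three standard facts.
\begin{itemize}
\item[(S1)] Every semi-abelian $S$-model of $A_L$ equals $B^0$ (\cite{blr}, 7.4, proposition 3).
\item[(S2)] The formation of $B$ commutes with every extension of ramification index $1$, whatever the residue extension. This follows from (S1) and from the description of the group of components by the monodromy pairing (\cite{sga7}, IX, 11.5).
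\item[(S3)] The Poincar\'e biextension extends to a biextension of $B$, $B'^0$ by $\Gm$ (\cite{sga7}, VIII, 7.1).
\end{itemize}

Assume that $A_L$ has \emph{ordinary reduction}, by which we mean that it is semistable and that the abelian part of the special fibre of $B^0$ is ordinary. This property is invariant under isogeny. Let $C_n$ be the connected component of the origin in the quasi-finite flat group $B^0[p^n]$. It is finite and flat with multiplicative special fibre, so $C_n\cong\mu_{p^n}^g$. We set
\[
A^{(n)}=A_L/C_{n,L},\qquad B^{(n)}=B^0/C_n .
\]
By (S1), $B^{(n)}$ is the identity component of the N\'eron model of $A^{(n)}$. Let $F\colon A^{(n)}\to A^{(n+1)}$ be the projection, and let $V\colon A^{(n+1)}\to A^{(n)}$ be induced by multiplication by $p$ on $A_L$. Then $FV=p$ and $VF=p$. A prime denotes the corresponding objects for $A'_L$.

\begin{lemma}\label{tower}\
\begin{enumerate}
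\item The isogeny $V^n\colon A^{(n)}\to A_L$ is dual to $F^n\colon A'_L\to A'^{(n)}$. Its kernel is the constant group $\Hom(C'_n,\Gm)$.
\item The maps $V\colon B^{(n+1)}(S)\to B^{(n)}(S)$ and $V\colon A^{(n+1)}(L)\to A^{(n)}(L)$ are surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S3) the Weil pairing extends to $C_n\times C'_n$. There it is trivial, since $C_n$ is connected and the Cartier dual of $C'_n$ is \'etale. Comparing orders, $C_{n,L}$ and $C'_{n,L}$ are exact annihilators of each other. This gives (i).

On the special fibres, $V\colon B^{(n+1)}\to B^{(n)}$ is surjective, and its kernel $p^{-1}(C_n)/C_{n+1}$ is \'etale. As $S$ is strictly henselian, $V$ is surjective on $S$-points.

A point $a\in A(L)$ corresponds to an extension of $A'_L$ by $\Gm$, which extends to $B'^0$ by (S3). It splits over $C'_n$, because $\Ext^1_S(\mu_{p^n},\Gm)=\HH^1(S,\Z/p^n)=0$. Hence it is a pull-back from $A'^{(n)}$, that is, $a\in V^nA^{(n)}(L)$. So every $V^n$ is surjective on $L$-points. The map $\ker V^{n+1}\to\ker V^n$ of constant groups is dual to $C'_n\subset C'_{n+1}$ and thus surjective as well. These two facts imply the last assertion.
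\end{proof}

We pass to the limit along $V$ and define
\[
X(L)=\varprojlim A^{(n)}(L),\qquad Y=\varprojlim\ker V^n .
\]
Then $Y$ is a free $\Z_p$-module of rank $g$, and the lemma yields exact sequences
\begin{equation}\label{unif}
0\longrightarrow p^nY\longrightarrow X(L)\longrightarrow A^{(n)}(L)\longrightarrow0\qquad(n\ge0).
\end{equation}
Part (i) for $A'_L$ shows that $C_n=\Hom(Y',\mu_{p^n})$. The isogeny $F^n$ therefore has a connecting morphism
\[
\kappa_n\colon A^{(n)}(L)\longrightarrow\HH^1(L,C_n)=\Hom(Y',L^\times/L^{\times p^n}).
\]
Since $VF^{n+1}=F^np$, these maps are compatible and define
\[
\kappa\colon X(L)\longrightarrow T(L):=\Hom_{\Z_p}(Y',\widehat{L^\times}).
\]
The valuation induces a surjection $v\colon T(L)\to Y'^\vee$.

\begin{defn}[Period]
The \emph{period} of $A_L$ is the restriction $q\colon Y\to T(L)$ of $\kappa$. Furthermore, we set
\[
\Lambda=v\kappa(X(L)),\qquad T_\Lambda(L)=v^{-1}(\Lambda),\qquad Z=Y'^\vee/\Lambda .
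\]
\end{defn}

\begin{prop}\label{piso}
The group $\Lambda$ is a $\Z_p$-submodule of $Y'^\vee$, and it does not change under extensions of $L$ of ramification index $1$. The map $\kappa\colon X(L)\to T_\Lambda(L)$ is a $p$-isomorphism.
\end{prop}

\begin{proof}
Since $B^0$ is smooth, we have $\HH^1(S,B^0)=0$. Thus
\begin{equation}\label{units}
\kappa_n(B^{(n)}(S))=\HH^1(S,C_n)=\Hom(Y',S^\times/S^{\times p^n}).
\end{equation}
In particular, $v\kappa_n$ factors through the group of components $\phi^{(n)}$ of $A^{(n)}$. By lemma \ref{tower}, (ii), the map $X(L)\to\varprojlim\phi^{(n)}$ is surjective. So $\Lambda$ is the image of the profinite group $\varprojlim\phi^{(n)}$ under a continuous homomorphism. Together with (S2) this gives the first assertion.

An element $(x_n)$ of $X(L)$ satisfies $px_{n+1}=Fx_n$. It is therefore killed by $p$ if and only if $x_n\in(C_{n+1}/C_n)(L)$ for all $n$. The maps $V$ identify these groups, so $X(L)[p]=C_1(L)$. On this subgroup, $\kappa_n$ is the connecting morphism of $0\to C_n\to C_{n+1}\to C_1\to0$, which is induced by the natural map $\mu_p(L)\to L^\times/L^{\times p^n}$. Since $\mu_{p^\infty}(L)$ is finite, we have $\widehat{L^\times}[p]=\mu_p(L)$. Hence $\kappa$ maps $X(L)[p]$ bijectively onto $T(L)[p]=T_\Lambda(L)[p]$.

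By \eqref{unif} and the relation $px_1=Fx_0$, we have $X(L)/p=A^{(1)}(L)/FA(L)$. This group embeds into $T(L)/p=\HH^1(L,C_1)$. A fortiori, $X(L)/p\to T_\Lambda(L)/p$ is injective.

For surjectivity, let $T_0=\ker v$, so that $T_\Lambda(L)=\kappa(X(L))+T_0$. By \eqref{units} and lemma \ref{tower}, (ii), $\kappa$ maps $\varprojlim B^{(n)}(S)$ into $T_0$ and onto $T_0/p=\HH^1(S,C_1)$. Thus $T_\Lambda(L)=\kappa(X(L))+pT_0$.
\end{proof}

\begin{remark}
For good reduction, $\Lambda=0$ and $q$ is the extension class of the $p$-divisible group of $B$, as in the theory of Serre and Tate. For toric reduction, write $A_L=\mathbb T/M$ with a split torus $\mathbb T$ whose character group is $M'$. Then $A^{(n)}=\mathbb T/p^nM$, the map $V$ is the projection, and $\kappa_n$ is the obvious map to $\mathbb T(L)/p^n$. So $Y=M\otimes\Z_p$, $Y'=M'\otimes\Z_p$ and $Z=0$, and $q$ is induced by the usual period pairing $M\times M'\to L^\times$.
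\end{remark}

\subsection{The Cup Product with the Period}\label{setting}

Now let $A_K$ be an abelian variety over $K$. Let $L/K$ be a finite Galois extension with group $G$ and valuation ring $S$. We assume:
\begin{equation}\label{hyp}
\text{$L$ has residue field $k$, and $A_L$ has ordinary reduction.}\tag{O}
\end{equation}
The groups $C_{n,L}$ are stable under $G$. So the tower descends to $K$, and all the constructions above are $G$-equivariant.

Fix a complete discrete valuation ring $\tR\supset R$ of ramification index $1$ with residue field $\bar k$ (\cite{ega}, $0_{\rm III}$, 10.3.1), and let $\tK$ be its field of fractions. As $S$ is defined by an Eisenstein polynomial, $\tS=S\otimes_R\tR$ is a discrete valuation ring of ramification index $1$ over $S$. Its field of fractions $\tL$ is Galois over $\tK$ with group $G$. By (S2),
\begin{equation}\label{same}
A(\tL)=A(L)+B^0(\tS).
\end{equation}

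\begin{lemma}\label{ct}
The $G$-module $T(\tL)$ is cohomologically trivial.
\end{lemma}

\begin{proof}
Since the residue field is algebraically closed, $\tL^\times$ is cohomologically trivial (\cite{se}, X, \S7). So is its tensor product over $\Z$ with the torsion free module $Y'^\vee$ (\cite{se}, IX, \S5). This tensor product has bounded $p$-power torsion and its completion is $T(\tL)$. Hence the $p$-part of the Tate cohomology of $T(\tL)$ vanishes for all subgroups of $G$. The other parts vanish because $T(\tL)$ is a $\Z_p$-module.
\end{proof}

\begin{prop}\label{coh}\
\begin{enumerate}
\item For all $i$ we have $\tH^i(G,X(\tL))_p\cong\tH^i(G,T_\Lambda(\tL))\cong\tH^{i-1}(G,Z)$. These groups are finite.
\item The map $\tH^0(G,X(L))\to\tH^0(G,X(\tL))$ is surjective.
\item The map $\HH^1(G,X(L))_p\to\HH^1(G,X(\tL))\oplus\HH^1(G,T(L))$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
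On $p$-parts, proposition \ref{piso} allows us to replace $X$ by $T_\Lambda$. We have an exact sequence $0\to T_\Lambda\to T\to Z\to0$ over both $L$ and $\tL$, with the same finitely generated $\Z_p$-module $Z$. By lemma \ref{ct}, the composition
\[
\tH^{i-1}(G,Z)\xrightarrow{\ \partial\ }\tH^i(G,T_\Lambda(L))\longrightarrow\tH^i(G,T_\Lambda(\tL))
\]
is bijective. This proves (i) and the $p$-part of (ii). It also proves (iii), because the kernel of $\HH^1(G,T_\Lambda(L))\to\HH^1(G,T(L))$ is the image of $\partial$.

Let $\ell\ne p$ be a prime. The groups $B^0(S)\subset B^0(\tS)$ are $\ell$-divisible and have the same $\ell$-torsion. By \eqref{unif} and \eqref{same}, $X(\tL)/X(L)=B^0(\tS)/B^0(S)$, and this quotient is uniquely $\ell$-divisible. This gives the $\ell$-part of (ii).
\end{proof}

\begin{defn}[Defect]\label{defect}
The cup product with the period induces maps
\[
c\colon\HH^1(G,Y)\to\HH^1(G,T(L)),\qquad \tilde c\colon\HH^1(G,Y)\to\HH^1(G,T_\Lambda(\tL))\cong\tH^0(G,Z).
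\]
The \emph{defect} of $A_K$ is the finite $p$-group $D=c(\ker\tilde c)$. The defect of $A'_K$ is denoted by $D'$.
\end{defn}

If $Z^G=0$, for instance if $A_L$ has toric reduction, then $D$ is simply the image of $c$. We have $D=0$ if $p\nmid|G|$, and, by lemma \ref{ct}, also if $k$ is perfect.

\section{The $p$-Part of Grothendieck's Pairing in the Case of Potentially Ordinary Reduction}

\subsection{Grothendieck's Pairing and Base Change}

In this subsection $A_K$ is arbitrary. We rely on the following known results.

\begin{thm}\label{known}
Grothendieck's pairing is perfect
\begin{enumerate}
\item on the prime-to-$p$-parts \textup{(\cite{be01}, theorem 3.7)},
\item if $A_K$ is semistable \textup{(\cite{we})},
\item if $k$ is perfect \textup{(\cite{su}, theorem C)}.
\end{enumerate}
In case \textup{(ii)} it is induced, up to sign, by the monodromy pairing.
\end{thm}

We use the following description of the pairing, valid up to a universal sign (cf.\ \cite{bo}, sections 4 and 5). A point $a'\in A'(K)$ defines an extension $E_K$ of $A_K$ by $\Gm$. The groups of components of the N\'eron lft-models form an exact sequence $0\to\Z\to\phi_E\to\phi\to0$. So the valuation of $K^\times$ has a unique extension to a homomorphism $v_{a'}\colon E(K)\to\Q$ which factors through $\phi_E$. Then $\langle a,a'\rangle$ is the value of $v_{a'}$ on any lift of $a\in A(K)$, taken modulo $\Z$.

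The next lemma is well known; for (iii) compare \cite{bb}, section 2.

\begin{lemma}\label{funct}\
\begin{enumerate}
\item For a homomorphism $h$ with dual $h'$ we have $\langle hx,y\rangle=\langle x,h'y\rangle$.
\item Under an extension of ramification index $e$, the pairing of the images of $x$ and $y$ is $e\langle x,y\rangle$.
\item Let $K_1/K$ be finite and separable with residue degree $f$. Weil restriction from $K_1$ to $K$ preserves the groups of components and multiplies the pairing by $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) follow from the uniqueness of $v_{a'}$. Weil restriction commutes with N\'eron models (\cite{blr}, 7.6, proposition 6) and with identity components (\cite{bb}, proposition 1.1). The extension of $\Res_{K_1/K}A_{K_1}$ which belongs to $a'\in A'(K_1)$ is the push-out of $\Res_{K_1/K}E_{K_1}$ along the norm $\Res_{K_1/K}\Gm\to\Gm$. As the norm multiplies normalised valuations by $f$, uniqueness gives (iii).
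\end{proof}

\begin{prop}\label{bound}
Let $A_K$ be semistable over a finite Galois extension $L/K$ with residue degree $f$. Then both kernels of the pairing are killed by the $p$-part of $f\cdot[L:K]$. In particular, the pairing is perfect if $p\nmid[L:K]$.
\end{prop}

The tame case and the method are those of \cite{bb}, corollary 3.1.

\begin{proof}
Let $j\colon A_K\to\Res_{L/K}A_L$ be the inclusion and let $x$ lie in the left kernel. For all $y$ we have $f\langle x_L,y\rangle_L=\langle jx,y\rangle=\langle x,j'y\rangle=0$. By theorem \ref{known}, (ii), this means $j(fx)=0$. Applying the norm gives $f[L:K]x=0$. Moreover, the order of $x$ is a power of $p$ by theorem \ref{known}, (i). The right kernel is treated in the same way.
\end{proof}

\subsection{N\'eron Models and Perfection of the Residue Field}

We return to the situation of \ref{setting} and assume \eqref{hyp} for the rest of this section. Let $\tilde A$ be the N\'eron model of $A_{\tK}$ and $\tphi$ its group of components. We write $N=\sum_{\sigma\in G}\sigma$.

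\begin{prop}\label{neron}
We have $NB^0(\tS)=\tilde A^0(\tR)$, and the canonical morphism $h\colon A^0\otimes_R\tR\to\tilde A^0$ is an isomorphism. In particular, $\phi\to\tphi$ is injective.
\end{prop}

\begin{proof}
First, $\tH^0(G,A(\tL))=A(\tK)/NA(\tL)$ is finite. For the $p$-part this follows from \eqref{unif}, proposition \ref{coh}, (i), and the finiteness of $\HH^1(G,Y)$. The prime-to-$p$-part is a quotient of $\tphi$, since $\tilde A^0(\tR)$ is divisible by all integers prime to $p$. Hence $NB^0(\tS)$ has finite index in $A(\tK)$.

By the N\'eron property, the norm extends to a morphism $\Res_{S/R}B^0\to A^0$; here we use that the source has connected fibres. This morphism is defined over $R$, and so
\[
NB^0(\tS)\subset A^0(\tR)\subset\tilde A^0(\tR).
\]
For each $m$, the Greenberg functor realises $N\colon B^0(\tS/\pi^m)\to\tilde A^0(\tR/\pi^m)$ as a homomorphism of algebraic groups over $\bar k$ with connected target, $\pi$ being a uniformiser of $R$. Its image is closed and of finite index, so it is surjective. Thus $NB^0(\tS)$ is dense in $\tilde A^0(\tR)$. It is also an open subgroup, because the norm is smooth on the generic fibres. Therefore both inclusions are equalities.

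It follows that $h$ is surjective on the special fibres, and hence quasi-finite for dimension reasons. Since $h$ is birational, it is an isomorphism by Zariski's main theorem.
\end{proof}

From now on we regard $\phi$ as a subgroup of $\tphi$. The sequence \eqref{unif} over $\tL$, with $n=0$, has a connecting morphism $A(\tK)\to\HH^1(G,Y)$. It kills norms. By the proposition it therefore induces a map
\[
\delta\colon\tphi\longrightarrow\HH^1(G,Y).
\]

\begin{prop}\label{rational}
The sequence $0\to\phi\to\tphi\xrightarrow{\,c\delta\,}D\to0$ is exact. In particular, $\ker\delta\subset\phi$.
\end{prop}

\begin{proof}
We begin with the last assertion. Let $a\in A(\tK)$ with $\delta(a)=0$. Then $a$ lifts to $X(\tL)^G$, which equals $X(L)^G+NX(\tL)$ by proposition \ref{coh}, (ii). Using \eqref{same}, we get
\[
a\in A(K)+NA(\tL)=A(K)+NB^0(\tS)=A(K)+\tilde A^0(\tR).
\]
So $\ker\delta\subset\phi$, and therefore $\tphi/\phi\cong\delta(\tphi)/\delta(\phi)$. The cohomology sequences of \eqref{unif} over $\tL$ and $L$, together with proposition \ref{coh}, (i) and (iii), give
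\begin{align*}
\delta(\tphi)&=\ker\big(\HH^1(G,Y)\to\HH^1(G,X(\tL))\big)=\ker\tilde c,\\
\delta(\phi)&=\ker\big(\HH^1(G,Y)\to\HH^1(G,X(L))\big)=\ker\tilde c\cap\ker c .
\end{align*}
Hence $c$ maps the quotient isomorphically onto $D$.
\end{proof}

\subsection{The Cup Product vs.\ Grothendieck's Pairing}

The pairing $\tphi\times\tphi'\to\Q/\Z$ is perfect by theorem \ref{known}, (iii). By lemma \ref{funct}, (ii), its restriction to $\phi\times\phi'$ is Grothendieck's pairing over $K$. It remains to find the relative position of these two subgroups.

\begin{lemma}\label{coiso}
The annihilator $\phi'^\perp\subset\tphi$ of $\phi'$ is contained in $\phi$.
\end{lemma}

\begin{proof}
Let $p^n$ be the $p$-part of $|G|$; it kills $\HH^1(G,Y)$. The variety $A^{(n)}_K$ satisfies \eqref{hyp}. Its tower is $(A^{(m)})_{m\ge n}$, so it has the same group $X$, and its lattice is $p^nY$. Let $\tphi^{(n)}$ be its group of components over $\tK$, with the map $\delta^{(n)}\colon\tphi^{(n)}\to\HH^1(G,p^nY)$.

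In terms of \eqref{unif}, the isogeny $V^n$ is induced by the identity of $X(\tL)$. The resulting map $\HH^1(G,p^nY)\to\HH^1(G,Y)$ has image $p^n\HH^1(G,Y)=0$. By proposition \ref{rational},
\[
V^n\tphi^{(n)}\subset\ker\delta\subset\phi .
\]
The isogeny $F^n$ is induced by multiplication by $p^n$ on $X(\tL)$, which maps $Y$ isomorphically onto $p^nY$. So $\delta^{(n)}F^n$ and $\delta$ have the same kernel, and $\ker(F^n|\tphi)\subset\ker\delta\subset\phi$. The same argument for $A'_K$ gives $\ker(F^n|\tphi')\subset\phi'$.

Now $V^n$ is dual to $F^n\colon A'_K\to A'^{(n)}_K$, and the pairings of both $A_{\tK}$ and $A^{(n)}_{\tK}$ are perfect. By lemma \ref{funct}, (i), we conclude that
\[
\phi'^\perp\subset\ker(F^n|\tphi')^\perp=V^n\tphi^{(n)}\subset\phi .\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $A_K$ acquire ordinary reduction over a finite Galois extension $L/K$ with trivial residue extension.
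\begin{enumerate}
\item The groups $\phi$ and $\phi'$ are the kernels of the surjections $c\delta\colon\tphi\to D$ and $c'\delta'\colon\tphi'\to D'$. Grothendieck's pairing is the restriction to these kernels of the perfect pairing over $\tK$.
\item There is an exact sequence
\[
0\longrightarrow D'^*\longrightarrow\phi\xrightarrow{\ \mathrm{GP}\ }\phi'^*\longrightarrow D\longrightarrow0 .
\]
In particular, the pairing is perfect if and only if $D=D'=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) has been shown above. The pairing over $\tK$ identifies $\phi'^*$ with $\tphi/\phi'^\perp$, and GP with the natural map $\phi\to\tphi/\phi'^\perp$. By lemma \ref{coiso}, its kernel is $\phi'^\perp=(\tphi'/\phi')^*=D'^*$ and its cokernel is $\tphi/\phi=D$.
\end{proof}

The following corollary gives cases of Grothendieck's conjecture in which the residue field may be imperfect and the ramification wild.

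\begin{cor}
Assume \eqref{hyp}.
\begin{enumerate}
\item If $Y$ or $Y'$ is a permutation module, the pairing of $A_K$ is perfect.
\item If $p^n$ is at least the $p$-part of $[L:K]$, the pairing of the isogenous variety $A_K^{(n)}$ is perfect. In characteristic $p$ this variety is the $n$-th Frobenius twist of $A_K$.
\end{enumerate}
\end{cor}

\begin{proof}
If $Y$ is a permutation module, then $\HH^1(G,Y)$ and $\HH^1(G,\Hom(Y,\widehat{L^\times}))$ vanish by Shapiro's lemma and Hilbert 90. Thus $D=D'=0$. The case of $Y'$ is symmetric.

In (ii), the map $\HH^1(G,p^nY)\to\HH^1(G,X(L))$ is zero, since it factors through the zero map to $\HH^1(G,Y)$. So the map $c$ of $A^{(n)}_K$ vanishes. The same holds for the dual variety $A'^{(n)}_K$. In characteristic $p$, the group $C_{n,L}\cong\mu_{p^n}^g$ is killed by the $n$-th Frobenius and has the same order as its kernel.
\end{proof}

\section{Degenerate Pairings}

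In this section $n$ is a power of $p$. For a cyclic group $G=\langle\sigma\rangle$ of order $n$ and a divisor $d$ of $n$, let $P_d$ be the permutation lattice with basis $(e_a)_{a\in\Z/d}$ and $\sigma e_a=e_{a+1}$. Let $I_d$ be the kernel of the augmentation $P_d\to\Z$, and put $\nu_d=\sum_a e_a$. The map $1-\sigma$ induces an isomorphism $I_d^\vee=P_d/\Z\nu_d\to I_d$.

Suppose that $G$ is the group of $L/K$, and let $K_d$ be the subextension of degree $d$. The augmentation sequence, Shapiro's lemma and Hilbert 90 give
\begin{equation}\label{cyclic}
\HH^1(G,I_d)=\Z/d,\qquad \HH^1(G,I_d\otimes L^\times)=K^\times/N_{K_d/K}K_d^\times .
\end{equation}
The cup product with $z\in K^\times$ sends the generator $1$ of the first group to the class of $z$.

\subsection{The Range of Grothendieck's Conjecture}

\begin{prop}\label{example}
Let $L/K$ be cyclic of degree $n$ with trivial residue extension. Let $E_K$ be an elliptic curve with multiplicative or good ordinary reduction and with period $q_E\in\widehat{K^\times}$. Let $A_K$ be the kernel of the norm $\Res_{L/K}E_L\to E_K$. Then both kernels of Grothendieck's pairing of $A_K$ are cyclic, and their order is the order of $q_E$ in $K^\times/NL^\times$. If $k$ is imperfect, this order equals $n$ for a suitable Tate curve.
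\end{prop}

\begin{proof}
We have $A_L=I_n\otimes E_L$ with the diagonal action of $G$, and $A'_K\cong A_K$ since $I_n^\vee\cong I_n$. The constructions of section 2 are additive. Hence $Y=I_n\otimes\Z_p$ and $T(L)=I_n\otimes\widehat{L^\times}$, with $q(y)=y\otimes q_E$. The module $Z$ is $0$ or $I_n\otimes\Z_p$, so $Z^G=0$. By \eqref{cyclic}, $D\cong D'$ is generated by the class of $q_E$. Now apply theorem \ref{main}.

If $k$ is imperfect, take $q_E=\pi^nu$ with a unit $u$ whose residue class is not in $k^p$. The element $\pi^n$ is a norm, and norms of units reduce to $n$-th powers in $k$. So $q_E$ has order $n$.
\end{proof}

In particular, the bound of proposition \ref{bound} is attained for every such extension if $k$ is imperfect.

\begin{thm}\label{range}
For a finite Galois extension $L/K$, the following are equivalent:
\begin{enumerate}
\item Grothendieck's pairing is perfect for every $A_K$ such that $A_L$ is semistable.
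\item It is perfect for every $A_K$ such that $A_L$ has toric reduction.
\item The field $k$ is perfect, or $p\nmid[L:K]$.
\end{enumerate}
\end{thm}

\begin{proof}
By theorem \ref{known} and proposition \ref{bound}, (iii) implies (i), which implies (ii). Assume that (iii) fails, and let $f$ be the residue degree of $L/K$. It is a power of $p$.

If $f>1$, we use the construction of \cite{bb}. Take a Tate curve over $L$ with group of components $\Z/p$. By lemma \ref{funct}, (iii), its Weil restriction to $K$ has the zero pairing on $\Z/p\times\Z/p$.

If $f=1$, let $K_1$ be the fixed field of a subgroup of order $p$. Proposition \ref{example} yields an abelian variety over $K_1$ with degenerate pairing and toric reduction over $L$. Its Weil restriction to $K$ has the same pairing.

In both cases the Weil restriction becomes, over $L$, a product of conjugates of a variety with toric reduction. So (ii) fails.
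\end{proof}

\subsection{Extensions of Ramification Index One}

To realise arbitrary pairings we use cyclic extensions whose residue extension is purely inseparable of full degree. From now on $k$ is imperfect.

\begin{lemma}\label{fierce}
After replacing $K$ by a finite separable extension with the same residue field, there exist a cyclic extension $L/K$ of degree $n$ and ramification index $1$ and a unit $u\in R^\times$ which has order $d$ in $K^\times/N_{K_d/K}K_d^\times$ for every $d\mid n$.
\end{lemma}

\begin{proof}
We may assume $n>1$. Choose a totally ramified cyclic extension of degree $n$ of $\mathbb F_p((s))$, with Eisenstein polynomial $g$. After a change of the uniformiser $s$, the constant term of $g$ is $-s$. Fix $a\in k\setminus k^p$ and embed $\mathbb F_p[[s]]$ into $k[[t]]$ by $s\mapsto at^{n^2}$. Then
\[
f_0(X):=t^{-n^2}g(t^nX)\equiv X^n-a\pmod{t^n}.
\]
This polynomial is irreducible modulo $t$. So $S_0=k[[t]][X]/(f_0)$ is the valuation ring of a cyclic extension of $k((t))$ of degree $n$ and ramification index $1$. If $K$ has characteristic $p$, we identify $R$ with $k[[t]]$ and take $S=S_0$ and $\pi=t$.

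In characteristic $0$ we approximate in the manner of Krasner. Let $r$ be the valuation of $f_0'(X)$ in $S_0$, and let $m>\max(n,2r)$. After adjoining an $m$-th root of a uniformiser to $K$, we have $R/\pi^m\cong k[t]/t^m$ with $\pi\mapsto t$. Lift $f_0$ modulo $t^m$ to a monic $f\in R[X]$. Then $S=R[X]/(f)$ is a discrete valuation ring with uniformiser $\pi$, and $S/\pi^m\cong S_0/t^m$. The $n$ roots of $f_0$ are distinct modulo $t^{r+1}$. By Hensel's lemma, each is congruent modulo $\pi^{r+1}$ to a root of $f$ in $S$. So the field of fractions $L$ of $S$ is Galois over $K$. Both Galois groups act faithfully on $S/\pi^{r+1}$, by the same automorphisms. Hence $L/K$ is cyclic.

In both cases $S/\pi^n\cong k(a^{1/n})[t]/t^n$. The norm of this algebra over $k[t]/t^n$ is the $n$-th power map, which takes its values in $k$. Put $u=1+\pi$. Then $u^{n/p}$ reduces to $1+t^{n/p}$ and is not a norm from $L$, so $u$ has order $n$ in $K^\times/NL^\times$. Finally, if $u^i$ is a norm from $K_d$, then $u^{in/d}$ is a norm from $L$, and thus $d\mid i$.
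\end{proof}

Fix such $L$ and $u$, and let $M$ be a direct sum of lattices $I_d$. Since $M^G=0$, we have $\HH^1(G,M)=(M_\Q/M)^G$, and likewise for $M^\vee$. For $M=I_d$, this cyclic group of order $d$ is generated by
\[
x_d=e_0-\nu_d/d .
\]

\begin{prop}\label{forms}
Let $b$ and $b_1$ be $G$-invariant integral bilinear forms on $M$. Assume that, for some endomorphism $\lambda$ of $M$, the forms $b(y,\lambda z)$ and $b_1(y,\lambda z)$ are symmetric and the first is positive definite. Then there is an abelian variety $A_K$ with
\begin{align*}
\phi&=\{x\in(M_\Q/M)^G: b(x,M)\subset\Z,\ b_1(x,M)\subset\Z\},\\
\phi'&=\{x'\in(M_\Q/M)^G: b(M,x')\subset\Z,\ b_1(M,x')\subset\Z\},
\end{align*}
whose pairing is, up to sign, $(x,x')\mapsto b(x,x')\bmod\Z$.
\end{prop}

\begin{proof}
Let $\mathbb T$ be the $K$-torus with character group $M$. The equivariant pairing
\[
q(y,z)=\pi^{b(y,z)}u^{b_1(y,z)}
\]
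embeds $M$ as a lattice into $\mathbb T(L)=M^\vee\otimes L^\times$. The hypothesis on $\lambda$ is Riemann's condition. So $\mathbb T_L/M$ is an abelian variety, and its dual is given by the transpose of $q$ (\cite{bl}, section 2). By equivariance, both descend to $K$. The valuation identifies the group of components of $A_L$ with
\[
M^\vee/b(M,-)=\{x\in M_\Q:b(x,M)\subset\Z\}/M ,
\]
and similarly for $A'_L$. By theorem \ref{known}, the pairing over $L$ is $\pm b(x,x')$. Since $L/K$ has ramification index $1$, it suffices to show that $\phi$ maps isomorphically onto the stated subgroup; the case of $\phi'$ is symmetric.

Consider the exact sequence
\[
\mathbb T(K)\longrightarrow A(K)\xrightarrow{\ \partial\ }\HH^1(G,M)\xrightarrow{\ q_*\ }\HH^1(G,\mathbb T(L)).
\]
Lift $a\in A(K)$ to a point of $\mathbb T(L)$ with valuation $b(x,-)$, where $x\in M_\Q$. Then $\partial a$ is represented by the cocycle $\tau\mapsto\tau x-x$. So $\partial a\in(M_\Q/M)^G$ is the component of $a$ over $L$. In particular, $\partial$ factors through $\phi$.

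The torus with character group $I_d$ is $(\Res_{K_d/K}\Gm)/\Gm$, and its group of $K$-points is $K_d^\times/K^\times$. As $\pi$ is a uniformiser of $K_d$, all these points come from units of the valuation ring $R_d$ of $K_d$. The formal completion of $\Res_{R_d/R}\Gm$ is smooth with connected special fibre. By the formal N\'eron property (\cite{bs}, theorem 6.2), it maps to the formal completion of $A^0$. Thus $\mathbb T(K)$ maps into $A^0(R)$, and $\partial$ identifies $\phi$ with $\ker q_*$.

Finally, $L^\times=\pi^\Z\times S^\times$ as a $G$-module. So $q_*x=0$ if and only if $b(x,-)$ vanishes in $\HH^1(G,M^\vee)$ and the cup product of $b_1(x,-)\in\HH^1(G,M^\vee)$ with $u$ vanishes. Since $M^\vee\cong M$, the cup product with $u$ is injective by \eqref{cyclic} and lemma \ref{fierce}. This gives the formula for $\phi$.
\end{proof}

\subsection{Realisation of Arbitrary Pairings}

We need two kinds of invariant forms. Define $\varepsilon\colon P_d\times P_{d'}\to\Z$ by $\varepsilon(e_a,e_{a'})=1$ if $a\equiv a'$ modulo $\min(d,d')$, and by $0$ otherwise. Since $\varepsilon(\nu_d,-)$ is an invariant linear form, it vanishes on $I_{d'}$. Hence
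\begin{equation}\label{eps}
\varepsilon(x_d,I_{d'})\subset\Z,\qquad\varepsilon(I_d,x_{d'})\subset\Z,\qquad\varepsilon(x_d,x_{d'})=1-\frac1{\min(d,d')} .
\end{equation}
Define $\eta\colon I_d\times I_d\to\Z$ by $\eta(y,(1-\sigma)z)=\varepsilon(y,z)$ for $z\in P_d$. This is the unimodular form given by the isomorphism $I_d^\vee\cong I_d$.

\begin{thm}\label{universal}
Let $k$ be imperfect. A bilinear pairing $\Pi\times\Pi'\to\Q/\Z$ of finite abelian groups is isomorphic to Grothendieck's pairing of an abelian variety over $K$ if and only if it is perfect on the prime-to-$p$-parts.
\end{thm}

\begin{proof}
The condition is necessary by theorem \ref{known}, (i). Every perfect pairing is realised by a product of Tate curves. Taking products, we may thus assume that $\Pi$ and $\Pi'$ are killed by a power $n$ of $p$. By lemma \ref{funct}, (iii), we may replace $K$ by the extension of lemma \ref{fierce}. Write
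\[
\Pi=\bigoplus_{i\in\mathcal I}\Z/d_i,\qquad\Pi'=\bigoplus_{j\in\mathcal J}\Z/d_j .
\]
The pairing of the $i$-th and the $j$-th generator has the form $-c_{ij}/\min(d_i,d_j)$ with $c_{ij}\in\Z$.

Take copies $\mathcal I^-=\{i^-\}$ of $\mathcal I$ and $\mathcal J^+=\{j^+\}$ of $\mathcal J$, with $d_{i^-}=d_i$ and $d_{j^+}=d_j$. We call these new indices \emph{outer} and the old ones \emph{inner}. Give the indices in $\mathcal I^-,\mathcal I,\mathcal J,\mathcal J^+$ the weights $w=0,1,2,3$, respectively. Let $M=\bigoplus_sM_s$ with $M_s=I_{d_s}$, and let $\lambda=\bigoplus_s\lambda_s$ with
\[
\lambda_s=n^{2w(s)}(1-\sigma)\quad(s\text{ outer}),\qquad\lambda_s=n^{2w(s)}\quad(s\text{ inner}).
\]

We define $b$ and $b_1$ on the blocks $M_s\times M_t$, using a large integer $m$. For $w(s)\le w(t)$, all blocks are zero except the following:
\begin{itemize}
\item $b=(1+mn)\eta$ on $M_s\times M_s$ for outer $s$,
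\item $b=m\varepsilon$ on $M_s\times M_s$ for inner $s$,
\item $b=c_{ij}\varepsilon$ on $M_i\times M_j$ for $i\in\mathcal I$ and $j\in\mathcal J$,
\item $b_1=\eta$ on $M_{i^-}\times M_i$ and on $M_j\times M_{j^+}$.
\end{itemize}
The remaining blocks are dictated by symmetry. For $w(s)<w(t)$, $y\in M_s$ and $z\in M_t$, we set
\[
b(z,y)=b(\lambda_s^{-1}y,\lambda_tz),\qquad b_1(z,y)=b_1(\lambda_s^{-1}y,\lambda_tz).
\]
Since $n(1-\sigma)^{-1}$ preserves $I_d$, these blocks take values in $n\Z$.

By construction, $b(y,\lambda z)$ and $b_1(y,\lambda z)$ are symmetric. The diagonal blocks of $b(y,\lambda z)$ are multiples of the positive definite form $\varepsilon$ by factors at least $m$, and the other blocks do not depend on $m$. So this form is positive definite for large $m$, and proposition \ref{forms} applies.

Let $x=\sum_sa_sx_{d_s}$ with $a_s\in\Z/d_s$. By \eqref{eps}, the multiples of $\varepsilon$ impose no integrality condition on $x$, and neither do the blocks with values in $n\Z$. A block $\eta$ forces the corresponding coordinate to vanish, because it is unimodular. Therefore:
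\begin{itemize}
\item each of the conditions $b(x,M)\subset\Z$ and $b(M,x)\subset\Z$ means that $a_s=0$ for all outer $s$,
\item $b_1(x,M)\subset\Z$ means that $a_s=0$ for $s\in\mathcal I^-\cup\mathcal J$,
\item $b_1(M,x)\subset\Z$ means that $a_s=0$ for $s\in\mathcal I\cup\mathcal J^+$.
\end{itemize}
Hence $\phi=\bigoplus_{\mathcal I}\Z/d_i=\Pi$ and $\phi'=\bigoplus_{\mathcal J}\Z/d_j=\Pi'$. By \eqref{eps}, the value of $b$ on the $i$-th and the $j$-th generator is $-c_{ij}/\min(d_i,d_j)$ modulo $\Z$. A global sign is absorbed by the automorphism $-1$ of $\Pi$.
\end{proof}

\begin{remark}
For $\Pi=\Z/p$ and $\Pi'=0$, the construction over the field of lemma \ref{fierce} has dimension $2(p-1)$. In equal characteristic no extension of $K$ is needed. Thus over $k((t))$, with $k$ separably closed and imperfect of characteristic $2$, there is an abelian surface whose N\'eron model has two components, while the N\'eron model of its dual has connected fibres.
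\end{remark}

\end{document}
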